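\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\SPR}{\textsf{SPR}\xspace}

\title{Scattering Partitions and Steiner Point Removal,\\ via Voronoi Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $(1,\tau,\Delta)$-scattering partition of a weighted graph, the clusters are connected, their weak diameter is at most $\Delta$, and no shortest path of length at most $\Delta$ meets more than $\tau$ of them. Filtser [ICALP20] proved that if all induced subgraphs of $G$ have such partitions for all $\Delta$, then Steiner Point Removal on $G$ can be solved with distortion $O(\tau^3)$. We give a short proof of this theorem: contract a suitable family of clusters, and take the ordinary Voronoi cells of the terminals in the contracted graph. The first step loses a factor $O(\tau^2)$ and the second a factor $O(\tau)$. If scattering partitions exist for every choice of edge weights, the same method needs only one partition and gives distortion $O(\tau^2)$.
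\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}
Low diameter partitions are a standard way to shrink a graph while keeping control of its distances. This paper concerns their use in the \emph{Steiner Point Removal} (\SPR) problem. The input is a weighted graph $G=(V,E,w)$ with a set $K\subseteq V$ of $k$ \emph{terminals}. A solution with \emph{distortion} $\alpha$ is a weighted minor $M$ of $G$, on the vertex set $K$, that satisfies
\[
d_G(t,t')\le d_M(t,t')\le\alpha\cdot d_G(t,t')\qquad\text{for all }t,t'\in K~.
\]
Filtser \cite{Fil20} reduced this problem to the construction of the following partitions. The \emph{weak diameter} of a cluster $C\subseteq V$ is $\max_{u,v\in C}d_G(u,v)$, and $C$ is \emph{connected} if the induced graph $G[C]$ is.

\begin{definition}[Scattering Partition, \cite{Fil20}]
A partition of the vertices of $G$ is \emph{$(\sigma,\tau,\Delta)$-scattering} if
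\begin{itemize}\itemsep0pt
\item each cluster is connected and has weak diameter at most $\Delta$, and
\item each shortest path of length at most $\Delta/\sigma$ meets at most $\tau$ clusters.
\end{itemize}
If such a partition can be found efficiently for each $\Delta>0$, then $G$ is \emph{$(\sigma,\tau)$-scatterable}.
\end{definition}

Our purpose is to give a simple proof of the main theorem of \cite{Fil20}. The proof is in Section~\ref{sec:main} and uses no outside result.

\begin{theorem}[Scattering Partitions imply \SPR, \cite{Fil20}]\label{thm:main}
Suppose that every induced subgraph of a weighted graph $G=(V,E,w)$ is $(1,\tau)$-scatterable. Then for every set of terminals $K\subseteq V$, a solution to the \SPR problem with distortion $O(\tau^3)$ can be computed efficiently.
\end{theorem}

\subsection{Previous results}
\paragraph{\SPR.}
The problem originates with Gupta \cite{G01}, who achieved distortion $8$ on trees. Chan, Xia, Konjevod, and Richa \cite{CXKR06} showed that this is optimal. For general graphs, Filtser \cite{Fil19} achieved distortion $O(\log k)$, following Kamma, Krauthgamer, and Nguyen \cite{KKN15} and Cheung \cite{Che18}. Chandrasekaran, Chekuri, Chen, and Zhu \cite{CCCZ26} recently proved a lower bound of $\Omega(\sqrt{\log k})$, sharpening a result of Chen and Tan \cite{CT24}.

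\paragraph{Scattering Partitions.}
Theorem~\ref{thm:main} gives constant distortion for chordal, cactus and bounded pathwidth graphs \cite{Fil20}, and for series-parallel graphs by Hershkowitz and Li \cite{HL22}. Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than \cite{CCLMST23,CCLMST24} obtained constant distortion for planar and minor-free graphs through a relaxed notion. In a \emph{$\beta$-approximate $(\tau,\Delta)$-scattering partition}, the clusters are connected and have weak diameter at most $\Delta$, and any two vertices at distance at most $\Delta$ are joined by some path of length at most $\beta\Delta$ that meets at most $\tau$ clusters.\footnote{Chang et al.\ also bound the weight of each edge of this path by $\Delta$. We will not need that condition.} They adapted Filtser's proof to these partitions, with distortion $O(\beta^5\tau^8)$.

These are the only two proofs of the reduction that we know of, and they have the same structure. Both assign clusters to terminals while the clusters are being formed, by means of levels and linking vertices, and control the assignment by a nested induction. Both then follow a terminal-to-terminal path through the rounds of the algorithm. In \cite{Fil20} this is done with a system of detours that grow and cancel one another, with active and inactive vertices, and with slices. The surviving detours are finally charged to a second system of intervals.

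\subsection{Our Contribution}
We keep Filtser's rule for forming clusters, with different constants, and replace the assignment procedure and the analysis. The assignment becomes a single Voronoi computation, performed after all the clusters are known. The analysis concerns one fixed graph, and uses only two immediate properties of the clusters. It has no levels, linking vertices, detours or charging.

Since the assignment no longer depends on how the clusters were formed, other clusterings can be substituted. In Section~\ref{sec:reweight}, which is not needed for Theorem~\ref{thm:main}, we use this to get a better bound when the edge weights may be changed.

\begin{theorem}\label{thm:reweight}
Let $\beta\ge1$. Suppose that $G\setminus K$ has a $\beta$-approximate $(\tau,\Delta)$-scattering partition for every choice of positive edge weights and every $\Delta>0$. Then the \SPR problem on $G$ and $K$ has a solution with distortion $O(\beta(\beta+\tau)^2)$. It can be computed efficiently from a single such partition.
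\end{theorem}

Scattering partitions have $\beta=1$, so for them the distortion is $O(\tau^2)$. For example, weighted graphs of pathwidth $\rho$ are $(1,O(\rho^3))$-scatterable \cite{Fil20}, and the distortion $O(\rho^9)$ obtained there becomes $O(\rho^6)$. For minor-free graphs, Theorem~\ref{thm:reweight} can replace the $O(\beta^5\tau^8)$ reduction of \cite{CCLMST23,CCLMST24}.

\subsection{Technical Ideas}
\paragraph{Voronoi cells.}
Contracting every vertex into its closest terminal is known to fail \cite{Fil19}. Take a path of $k$ vertices with edges of weight $\epsilon$, and hang a terminal from each vertex by an edge of weight $1$. Every path edge becomes an edge of weight $2+\epsilon$, and the distortion tends to $k-1$ as $\epsilon\to0$. The cause is that these edges are much lighter than their distance to $K$. Our starting point is that nothing else can go wrong: if every edge $e$ is within distance $a\cdot w(e)$ of $K$, then by the triangle inequality the Voronoi cells stretch every edge by $O(a)$.

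\paragraph{Removing light edges.}
We therefore contract clusters whose diameter bound, or \emph{scale}, is proportional to their distance from $K$, and we add the scale of each cluster to the weights of the edges leaving it. In the resulting graph $H$, each cluster is within $\tau$ hops of a cluster of smaller scale. This one fact is used twice. Iterating it gives $a=O(\tau)$. It also shows that all the clusters on a short path are within $\tau$ hops of a set of at most $\tau$ clusters. A connected graph covered by $\tau$ balls of radius $\tau$ has diameter $O(\tau^2)$, and so $H$ stretches terminal distances by $O(\tau^2)$. This folklore bound on the diameter takes the place of the detours.

\subsection{Related Work}
Filtser's rule for forming clusters is in the spirit of an earlier randomized algorithm of Englert et al.\ \cite{EGKRTT14}. Cutting a shortest path into pieces whose length is proportional to their distance from $K$ is standard in work on \SPR \cite{Che18,Fil19,Fil20}, and we do so as well. The \texttt{Relaxed-Voronoi} framework \cite{Fil19,FKT19} repairs Voronoi cells in another way, by enlarging them in the original graph. Clusters whose size is proportional to their distance from a given set are known in analysis as Whitney decompositions, and are a basic tool for Lipschitz extension (see, e.g., \cite{LN05}). The weights in Section~\ref{sec:reweight} are a discrete form of the quasihyperbolic metric of Gehring and Palka \cite{GP76}.

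\section{Preliminaries}\label{sec:prelim}
\paragraph{Graphs.}
As in \cite{Fil20}, the graph $G$ is connected and is scaled so that its smallest edge weight is $1$.\footnote{Zero weights cause no difficulty in Theorem~\ref{thm:main}. Scale the smallest positive weight to $1$. In place of the terminal singletons, partition $\{v\mid d_G(v,K)=0\}$ into clusters of scale $0$, each containing one terminal and connected by zero weight edges. A short path (see Section~\ref{subsec:basic}) that meets such a cluster has length $0$ in both $G$ and $H$, so it contributes nothing in Lemma~\ref{lem:across}. The rest is unchanged.} We take $\tau$ to be a positive integer. The length of a path $Q$ is denoted $w(Q)$. We write $D(v)=d_G(v,K)$, and will often use the inequality $D(u)\le D(v)+d_G(u,v)$.

\paragraph{Cluster graphs.}
A \emph{clustering} is a partition of $V$ into connected clusters, where each cluster $C$ is given a \emph{scale} $r(C)$ that is at least its weak diameter in $G$, and each terminal is a singleton of scale $0$. We write $r(v)$ for the scale of the cluster of $v$. The \emph{cluster graph} $H$ is obtained by contracting each cluster to a node. Every edge $\{u,v\}\in E$ between different clusters remains an edge of $H$ (parallel edges are kept), and gets the weight
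\[
w_H(u,v)=w(u,v)+r(u)+r(v)~.
\]
By $d_H(u,v)$ we mean the distance in $H$ between the clusters of $u$ and $v$. For a path $Q$ in $G$, let $H_Q$ be its image in $H$: the connected subgraph formed by the clusters that $Q$ meets and the edges of $Q$ between them. A \emph{hop} is a step along one edge, regardless of its weight.

\paragraph{The Voronoi minor.}
Take a shortest path forest of $H$ rooted at $K$, and let $f(v)\in K$ be the root of the tree that contains the cluster of $v$. Thus $d_H(v,f(v))=d_H(v,K)$, and $f(t)=t$ for $t\in K$. Since trees and clusters are connected, each cell $f^{-1}(t)$ is connected in $G$. The \emph{Voronoi minor} $M$ is obtained by contracting each cell into its terminal and giving each resulting edge $\{t,t'\}$ the weight $d_G(t,t')$. By the triangle inequality, $d_M\ge d_G$ on $K$.

\section{From Scattering Partitions to Voronoi Cells: Proof of Theorem~\ref{thm:main}}\label{sec:main}

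\subsection{Algorithm}
Begin with the terminals as singleton clusters. For $\Delta=1,3,9,\dots$, until every vertex is clustered, do the following.
\begin{quote}
Take a $(1,\tau,\Delta)$-scattering partition of the graph $G_\Delta$ induced by the unclustered vertices. Keep the clusters that contain a vertex $v$ with $D(v)\le\Delta$, and give them scale $\Delta$. The other vertices remain unclustered.
\end{quote}
Distances in $G$ are at most those in $G_\Delta$, so the result is a clustering. Return its Voronoi minor $M$.

A round in which all unclustered vertices have $D(v)>\Delta$ can be skipped. Hence the algorithm needs at most $|V|$ scattering partitions, together with shortest path computations, and is efficient.

\subsection{Basic Properties}\label{subsec:basic}
Every positive scale is a power of $3$. Beyond this, we use two properties of the clustering.
\begin{itemize}
\item[(P1)] Every $v\notin K$ satisfies $r(v)/3<D(v)\le 2r(v)$.
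\item[(P2)] A shortest path in $G$ of length at most $\Delta$, on which $r\ge\Delta\ge1$, meets at most $\tau$ clusters of scale $\Delta$.
\end{itemize}
The upper bound in (P1) holds because the cluster of $v$ has weak diameter at most $r(v)$ and contains a vertex within distance $r(v)$ of $K$. The lower bound holds because either $v$ was left unclustered in round $r(v)/3$, or $r(v)=1\le D(v)$. For (P2), note that the path lies in $G_\Delta$ and is a shortest path there too.

\begin{claim}\label{clm:descent}
Let $Q$ be a shortest path in $G$ of length at most $\Delta$, on which $r\le\Delta$ everywhere and $r<\Delta$ somewhere. Then in $H_Q$, every node is within $\tau$ hops of a node of scale less than $\Delta$.
\end{claim}
\begin{proof}
Let $v\in Q$ have $r(v)=\Delta$, and let $Q'$ be the maximal subpath around $v$ on which $r=\Delta$. By (P2), the connected graph $H_{Q'}$ has at most $\tau$ nodes. As $Q'\ne Q$, one more edge of $Q$ leads from it to a node of smaller scale.
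\end{proof}

Call a shortest path $Q$ in $G$ \emph{short} if $w(Q)\le r(v)$ for all $v\in Q$.

\begin{claim}\label{clm:short}
If $Q$ is short, then any two nodes of $H_Q$ are fewer than $3\tau^2$ hops apart in $H_Q$.
\end{claim}
\begin{proof}
We may assume that $Q$ has an edge. Let $\Delta$ be the smallest scale on $Q$, so $\Delta\ge w(Q)\ge1$. By (P2), at most $\tau$ nodes of $H_Q$ have scale $\Delta$. Call them \emph{centers}. By (P1), every $v\in Q$ has $D(v)\le2\Delta+w(Q)\le3\Delta$, hence $r(v)<9\Delta$, that is, $r(v)\le3\Delta$. Claim~\ref{clm:descent}, applied with $3\Delta$, now shows that every node of $H_Q$ is within $\tau$ hops of a center.

Join the two given nodes by a path in $H_Q$ with the fewest hops. At most $2\tau+1$ of its nodes are within $\tau$ hops of any one center, as otherwise we could shortcut through that center. So the path has at most $\tau(2\tau+1)\le3\tau^2$ nodes.
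\end{proof}

\subsection{Distortion Analysis}
The first lemma holds for every clustering. The next two verify its hypotheses for ours.

\begin{lemma}\label{lem:voronoi}
Suppose that $d_H(v,K)\le a\cdot r(v)$ for all $v\in V$, and $d_H(t,t')\le b\cdot d_G(t,t')$ for all $t,t'\in K$. Then the Voronoi minor has distortion at most $(a+1)b$.
\end{lemma}
\begin{proof}
We have $d_G\le d_H$ on $K$. Indeed, a path in $H$ can be followed in $G$ by paying at most $r(C)$ to cross each cluster $C$, and this amount is included in the weight of the edge entering $C$. For an edge $\{u,v\}$ of $H$, the terminals $f(u)$ and $f(v)$ are equal or adjacent in $M$. Therefore
\[
d_M(f(u),f(v))=d_G(f(u),f(v))\le d_H(u,K)+w_H(u,v)+d_H(v,K)\le(a+1)\cdot w_H(u,v)~,
\]
where the last step uses $r(u)+r(v)\le w_H(u,v)$. Summing along a shortest path in $H$ from $t$ to $t'$ gives $d_M(t,t')\le(a+1)\cdot d_H(t,t')\le(a+1)b\cdot d_G(t,t')$.
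\end{proof}

\begin{lemma}\label{lem:down}
For every $v\in V$, $d_H(v,K)\le5\tau\cdot r(v)$.
\end{lemma}
\begin{proof}
We use induction on $\Delta=r(v)$, the case $\Delta=0$ being trivial. By construction, there is a shortest path $Q$ of length at most $\Delta$ from the cluster of $v$ to a terminal. On $Q$ we have $D\le\Delta$, so $r<3\Delta$ by (P1), that is, $r\le\Delta$. In particular, each edge of $H_Q$ has weight at most $3\Delta$. By Claim~\ref{clm:descent}, at most $\tau$ of these edges lead from the cluster of $v$ to a cluster of scale at most $\Delta/3$. Hence $d_H(v,K)\le3\tau\Delta+5\tau\Delta/3\le5\tau\Delta$.
\end{proof}

\begin{lemma}\label{lem:across}
For all $t,t'\in K$, $d_H(t,t')\le57\tau^2\cdot d_G(t,t')$.
\end{lemma}
\begin{proof}
Walk along a shortest path from $t$ to $t'$ and cut it into pieces: end the current piece as soon as it is not short, and start the next piece at the same vertex. Since $r(t')=0$, the last piece is not short either.

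Consider a piece $Q$, of length $\ell$. Without its last edge it is short, so by Claim~\ref{clm:short} its ends are at most $3\tau^2$ hops apart in $H_Q$. As $Q$ itself is not short, one of its vertices has $r<\ell$, and thus $D<2\ell$ by (P1). Then $D<3\ell$ on all of $Q$, and so $r<9\ell$ on all of $Q$, again by (P1). Each hop therefore has weight at most $19\ell$, and the ends of $Q$ are at distance at most $57\tau^2\ell$ in $H$. Now sum over the pieces.
\end{proof}

By the three lemmas, $M$ has distortion at most $(5\tau+1)\cdot57\tau^2\le342\tau^3$. This proves Theorem~\ref{thm:main}.\qed

\section{One Partition after Reweighting: Proof of Theorem~\ref{thm:reweight}}\label{sec:reweight}
Let $G'$ be the graph $G\setminus K$ with the weights
\[
w'(u,v)=\frac{w(u,v)}{\min\{D(u),D(v)\}}~.
\]
Across an edge $\{u,v\}$ of $G'$, the value of $D$ grows by a factor of at most $1+w'(u,v)\le e^{w'(u,v)}$. Hence every path $Q$ in $G'$ that starts at $v$ and has $w'(Q)\le1$ satisfies
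\begin{equation}\label{eq:conformal}
D\le3D(v)\ \text{ on }Q,\qquad\text{and so}\qquad w(Q)\le3D(v)\cdot w'(Q)~.
\end{equation}

Take a $\beta$-approximate $(\tau,1/\beta)$-scattering partition of $G'$. Give each cluster $C$ the scale $r(C)=6D(v_C)/\beta$, where $v_C$ minimizes $D$ over $C$, and add the terminals as singletons. By \eqref{eq:conformal}, every $v\in C$ has $d_G(v_C,v)\le r(C)/2$ and $D(v)\le3D(v_C)$. Thus we have a clustering, and
\begin{equation}\label{eq:scale}
D(v)\le\beta\cdot r(v)\le6D(v)\qquad\text{for all }v\in V~.
\end{equation}
Set $b=6\beta+72\tau$.

\begin{claim}\label{clm:reweight}
For all $v\in V$ and $t\in K$, $d_H(v,t)\le b\cdot d_G(v,t)$.
\end{claim}
\begin{proof}
We use induction on $d_G(v,t)$, and may assume that $v\ne t$. On a shortest path in $G$ from $v$ to $t$, let $u$ be the first vertex with $d_G(v,u)>D(v)/(2\beta)$. It exists because $t$ satisfies this inequality. Let $x$ be the vertex preceding $u$, and set $\ell=d_G(v,u)$, so that $D(v)<2\beta\ell$. It is enough to show that $d_H(v,u)\le b\ell$.

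Both $D(x)$ and $D(u)$ are at most $D(v)+\ell\le3\beta\ell$. By \eqref{eq:scale}, $r(x),r(u)\le18\ell$, and so $d_H(x,u)\le37\ell$. If $x=v$ we are done.

Otherwise $D(v)>0$. The subpath from $v$ to $x$ has length at most $D(v)/(2\beta)$, so $D\ge D(v)/2$ on it. It therefore lies in $G'$ and has $w'$-length at most $1/\beta$. Consequently $v$ and $x$ are joined in $G'$ by a path $Q$ with $w'(Q)\le1$ that meets at most $\tau$ clusters. By \eqref{eq:conformal} and \eqref{eq:scale}, $w(Q)\le6\beta\ell$, and $r\le36\ell$ on $Q$. A simple path in $H_Q$ consists of at most $\tau-1$ distinct edges of $Q$, whence $d_H(v,x)\le6\beta\ell+72(\tau-1)\ell$. Adding $d_H(x,u)$ gives $d_H(v,u)\le b\ell$.
\end{proof}

Claim~\ref{clm:reweight} and \eqref{eq:scale} give $d_H(v,K)\le b\cdot D(v)\le\beta b\cdot r(v)$. So Lemma~\ref{lem:voronoi} applies with $a=\beta b$, and the Voronoi minor has distortion at most $(\beta b+1)b=O(\beta(\beta+\tau)^2)$.\qed

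\section{Discussion and Open Problems}
In our proof of Theorem~\ref{thm:main}, each of the three factors of $\tau$ has a separate source: the number of centers on a short path, the number of hops to a center, and the Voronoi step. This suggests two questions.
\begin{enumerate}
\item \textbf{Fixed weights:} The second factor arises only where partitions of two consecutive scales meet, and it is absent from Theorem~\ref{thm:reweight}. Does the hypothesis of Theorem~\ref{thm:main} already imply distortion $O(\tau^2)$?
\item \textbf{Arbitrary weights:} Under the hypothesis of Theorem~\ref{thm:reweight} with $\beta=1$, is distortion $O(\tau)$ possible?
\end{enumerate}

\end{document}
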